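\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bE{\mathbf E}
\newcommand\bH{\mathbf H}
\newcommand\bF{\mathbf F}
\newcommand\bP{\mathbf P}
\newcommand\bM{\mathbf M}
\newcommand\bA{\mathbf A}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bn{\mathbf n}
\newcommand\br{\mathbf r}
\newcommand\be{\mathbf e}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\curl{\nabla\times}
\newcommand\dv{\nabla\cdot}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\conv{conv}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

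\title{Decoupled field integral equations for electromagnetic scattering from composite penetrable obstacles of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a decoupled field integral equation for bodies made of finitely many homogeneous materials, arranged in any way. The interfaces may have corners, junctions, infinitely many components, or no regularity at all. For all nonzero complex permittivities and permeabilities, and all frequencies $\omega\ge0$, the equation is invertible exactly when the Maxwell problem is well posed. Its inverse is then bounded by the stability constant of that problem, times a factor that depends on the materials but not on the geometry or the frequency. For passive materials other than lossless negative ones, the operator has the form identity plus contraction plus compact, and it is invertible at every frequency on every Lipschitz partition. For absorbing materials, its condition number is at most $C(1+\omega R)^3$, uniformly over all bodies in a ball of radius $R$.
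\end{abstract}

\section{Introduction}

Many electromagnetic scatterers are assembled from several homogeneous materials, which meet along edges, at corners and at junctions. Integral equations are attractive for such bodies because the unknowns live only on the interfaces. The theory of well-conditioned equations, however, is largely confined to one material with a regular boundary.

With time dependence $e^{-i\omega t}$ and $\omega\ge0$, the total fields obey
\begin{equation}\label{maxwell}
\curl\bH^{tot}=-i\omega\epsilon\bE^{tot},\quad
\curl\bE^{tot}=i\omega\mu\bH^{tot},\quad
\dv(\epsilon\bE^{tot})=\dv(\mu\bH^{tot})=0 .
\end{equation}
All derivatives in this paper are distributional, so that \eqref{maxwell} includes the interface conditions. We fix a list of materials $(\epsilon_j,\mu_j)$, $0\le j\le N$, with nonzero complex entries. The background is normalized to $\epsilon_0=\mu_0=1$.

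\begin{definition}
An {\bf arrangement} consists of a measurable function $(\epsilon,\mu)$ on $\bbR^3$ with values in this list, a compact set $\Sigma$ in the closed ball $\overline{B_R}$, and a partition of $\bbR^3\setminus\Sigma$ into disjoint open sets $\Omega_0,\dots,\Omega_N$. We require that $(\epsilon,\mu)=(\epsilon_j,\mu_j)$ on $\Omega_j$ and that the scatterer $D=\bbR^3\setminus\Omega_0$ lie in $\overline{B_R}$.
\end{definition}

Nothing else is assumed about the geometry. The sets $\Omega_j$ need not be connected. The skeleton $\Sigma$ may be a polyhedral complex or a fractal, and may even have positive volume.

As the unit of length we take the smaller of $R$ and $1/\omega$. Thus
\begin{equation}\label{units}
\text{either}\quad R=1,\ \ 0\le\omega\le1,\qquad\text{or}\quad \omega=1,\ \ R\ge1 .
\end{equation}
In other units, a factor $R$ in an estimate should be read as $\max(1,\omega R)$. We write $\|\cdot\|_R$ for the norm of $L^2(B_{2R})$. {\em Throughout, $C$ denotes a constant that depends only on the list of materials.} It is independent of the arrangement, of $\omega$ and of $R$.

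\begin{definition}
Given $\bP,\bM\in L^2(B_{2R})^3$, extended by zero, the {\bf Maxwell transmission problem} asks for a radiating field $\bE$ with $\bE,\curl\bE\in L^2_{loc}(\bbR^3)^3$ and
\begin{equation}\label{mtp}
\curl(\mu^{-1}\curl\bE-\bM)=\omega^2(\epsilon\bE+\bP),\qquad \dv(\epsilon\bE+\bP)=0 .
\end{equation}
The problem is {\bf well posed} if it has a unique solution for all $\bP,\bM$ and
\[
\|(\bE,\curl\bE)\|_R\le\cN\,\|(\bP,\bM)\|_R
\]
for some finite $\cN$. The least such $\cN$ is its {\bf stability constant}.
\end{definition}

For $\omega>0$, ``radiating'' means that the components of $\bE$ satisfy the Sommerfeld condition, which is equivalent to the Silver--M\"uller condition \cite{CK}. For $\omega=0$ it means that $\bE\to0$ at infinity. The scattered field $\bE^{tot}-\bE^{in}$ solves \eqref{mtp} with
\begin{equation}\label{incsource}
\bP=(\epsilon-1)\bE^{in},\qquad \bM=(1-\mu^{-1})\curl\bE^{in}.
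\end{equation}

The materials are {\em passive} if $\Im\epsilon_j\ge0$ and $\Im\mu_j\ge0$ for all $j$. Some of the results use the convexity condition
\begin{equation}\label{hull}
0\notin\conv\{\epsilon_0,\dots,\epsilon_N\},\qquad 0\notin\conv\{\mu_0,\dots,\mu_N\}.
\end{equation}
Since $1/\mu_j=\overline{\mu_j}/|\mu_j|^2$, we may replace $\mu_j$ by $1/\mu_j$ here. Passive materials satisfy \eqref{hull} exactly when no $\epsilon_j$ or $\mu_j$ is a negative real number.

For a single material, the classical equation of the second kind is that of M\"uller \cite{Muller}, for which field evaluation is unstable as $\omega\to0$. Vico, Greengard and Ferrando \cite{VGF} overcame this with the {\em decoupled field integral equation} (DFIE), which has six scalar densities for $\bE$ and, separately, six for $\bH$. They proved that it is invertible for all $\omega\ge0$ when there is one passive material satisfying \eqref{hull}, the boundary is of class $C^2$, and the exterior is connected. Their stability constant depends on the boundary and on the highest frequency in an unspecified way. Other all-frequency equations for smooth bodies appear in \cite{EGO,GHV}. The eight-density equations of \cite{HK,HR,HKR} also cover lossless negative permittivities, and the analysis of Helsing and Ros\'en \cite{HR} applies to a homogeneous Lipschitz body.

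Less is known for composite bodies. Equations of the first kind have been shown to be well posed for Lipschitz partitions into ordinary dielectrics at a fixed positive frequency \cite{CH}. Claeys, Hiptmair and Spindler extended M\"uller's equation to junctions \cite{CHS} and left its well-posedness open, although they settled the scalar static analogue \cite{CHSdiff}. Le and Cools \cite{LC} have recently derived a multi-trace M\"uller equation and studied its conditioning numerically. Beyond the Lipschitz class, there are integral equations for sound-soft fractals \cite{Caetano} and for scalar transmission across the boundary of an extension domain \cite{Claret}.

Invertibility alone is also not enough. Hiptmair, Moiola and Spence \cite{HMS} showed that the inverse of a standard integral operator for scalar transmission can grow superalgebraically in $\omega$ while the physical problem remains stable. They removed these ``spurious quasi-resonances'' by passing to an overdetermined system.

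Here we modify the DFIE so that it applies to every arrangement, while keeping six densities and the decoupling of $\bE$ from $\bH$. The main result, Theorem \ref{main}, says that the new operator $\bA$ is invertible if and only if \eqref{mtp} is well posed, and that
\[
\|\bA^{-1}\|\le C\cN .
\]
This one estimate excludes spurious resonances, spurious quasi-resonances and low-frequency breakdown, whatever the geometry. Section \ref{second} shows that the equation is of the second kind, and that it is invertible at all frequencies for passive Lipschitz composites satisfying \eqref{hull}. To our knowledge, no equation had been proved to have these two properties in the presence of junctions. Section \ref{cond} gives condition number bounds that hold for all shapes at once.

\section{Generalized transmission problems}

As in \cite{VGF}, we relax the constraint on $\dv\bE$ and add an interface condition. Let $\nu_j^2=\epsilon_j\mu_j$ with $0\le\arg\nu_j<\pi$, and let $k_j=\omega\nu_j$. For a triple $W=(\bF,\bE,\phi)$ of two vector fields and a scalar, put
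\begin{equation}\label{Lj}
\cD W=(\curl\bE,\ \curl\bF-\nabla\phi,\ \dv\bE),\qquad
\cL_j=\cD-m_j,\qquad m_j=\diag(1,k_j^2,-\nu_j^{-2}),
\end{equation}
and
\begin{equation}\label{J}
\cJ W=\Big(\curl\bE-\bF,\ \ \curl\frac{\bF}{\mu}-\nabla\frac{\phi}{\mu}-\omega^2\epsilon\bE,\ \ \dv(\epsilon\bE)+\frac{\phi}{\mu}\Big).
\end{equation}
In $\Omega_j$ we have $\cJ=d_j\cL_j$, where $d_j=\diag(1,\mu_j^{-1},\epsilon_j)$. The system $\cL_jW=0$ is a first order form of
\[
\curl\curl\bE+\nu_j^2\nabla\dv\bE-k_j^2\bE=0 .
\]
Such extensions of Maxwell's equations are classical \cite{Picard,HL}. The coefficient is chosen so that longitudinal waves have the same wavenumber $i\omega$ in every material.

If $\cL_jW=0$ in each $\Omega_j$, then $\cJ W$ is supported on $\Sigma$. On a smooth piece of interface, with normal $\bn$ and jumps $[\,\cdot\,]$ taken in the direction of $\bn$, it is the surface density
\begin{equation}\label{jumps}
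\big(\bn\times[\bE],\ \ \bn\times[\mu^{-1}\curl\bE]+\bn\,[\epsilon\dv\bE],\ \ \bn\cdot[\epsilon\bE]\big).
\end{equation}
These are the interface data of \cite{VGF}, with $[\epsilon\dv\bE]$ in place of $[\dv\bE]$. Unlike \eqref{jumps}, the expression \eqref{J} needs neither traces nor a normal.

\begin{definition}
Let $X$ be the Hilbert space of triples $(\ba,\bb,\rho)$ such that the vector fields $\ba,\bb$ and the scalars $\dv\ba,\rho$ lie in $H^{-1}(\bbR^3)$. Its squared norm is the sum of the four squared $H^{-1}$ norms. The {\bf space of densities} $X_\Sigma$ is the closed subspace of triples supported on $\Sigma$.
\end{definition}

Scalar densities of this type are used in \cite{Caetano}. When $\Sigma$ is a closed Lipschitz surface, the trace theorems \cite{BCS} identify $X_\Sigma$ with $H^{-1/2}(\mathrm{Div},\Sigma)\times H^{-1/2}(\Sigma)^3\times H^{-1/2}(\Sigma)$. The field $\ba$ is then tangential, so there are six scalar unknowns per point.

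\begin{definition}
Let $S_k$ be convolution with $g_k(\br)=e^{ik|\br|}/(4\pi|\br|)$, which for a surface density is the single layer potential. Let $Q_j$ be convolution with
\begin{equation}\label{qj}
q_j(\br)=\frac1{4\pi\nu_j^2}\sum_{n\ge2}\frac{(i\nu_j)^n-(-1)^n}{n!}\,\omega^{n-2}|\br|^{n-1}.
\end{equation}
The {\bf layer potential} of material $j$ is
\begin{equation}\label{Gj}
\cG_j(\ba,\bb,\rho)=
\begin{pmatrix}
\nabla\dv S_{k_j}\ba+k_j^2S_{k_j}\ba+\curl S_{k_j}\bb\\
\curl S_{k_j}\ba+S_{k_j}\bb+\nabla\dv Q_j\bb-\nabla S_{i\omega}\rho\\
S_{i\omega}(\dv\bb+k_j^2\rho)
\end{pmatrix}.
\end{equation}
A field $W$ is {\bf outgoing} if, outside some ball, it equals $\cG_0\by$ for a compactly supported distribution $\by$.
\end{definition}

For $\omega>0$, the kernel $q_j$ differs by a constant from $(g_{k_j}-g_{i\omega})/k_j^2$. The series \eqref{qj} shows that it is regular at $\omega=0$.

\begin{definition}
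Given $\by=(\mathbf f,\mathbf g,p)\in X_\Sigma$, the {\bf generalized electric transmission problem} asks for an outgoing $W\in L^2_{loc}(\bbR^3)^7$ with $\cJ W=\by$. It is well posed if it is uniquely solvable with $\|W\|_R\le\cN'\|\by\|_X$, and $\cN'$ then denotes the least such constant.
\end{definition}

\begin{thm}\label{equiv}
The generalized electric transmission problem is well posed if and only if the Maxwell transmission problem is. In that case $\cN'\le C\cN$ and $\cN\le CR(1+\cN')$.
\end{thm}

\begin{proof}
The argument is given in Appendix \ref{appequiv}.
\end{proof}

In the DFIE, the same densities are inserted into the potentials of both media. Injectivity of that representation reduces to a transmission problem with the two media exchanged, and no such reduction is available at a junction. We therefore pass first through an auxiliary dissipative medium.

Let $\theta_j=\max(0,2\arg\nu_j-\pi)\in[0,\pi)$. Fix $\tau$ with
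\begin{equation}\label{tau}
0<\tau<1,\qquad \theta_j+\tau<\pi\quad(0\le j\le N),
\end{equation}
and small enough for the last step in the proof of Theorem \ref{kind}(a). This choice depends only on the materials. Put
\[
\beta=e^{i\tau},\qquad m_*=\diag(\beta,-\bar\beta,\beta),\qquad \cL_*=\cD-m_* .
\]
In terms of the Yukawa potential $S=S_i=(1-\Delta)^{-1}$, the inverse of $\cL_*$ is
\begin{equation}\label{Gstar}
\cG_*(\ba,\bb,\rho)=
\begin{pmatrix}
\bar\beta(\nabla\dv S\ba-S\ba)+\curl S\bb\\
\curl S\ba+\beta S\bb-\nabla S\rho\\
\dv S\bb-\bar\beta S\rho
\end{pmatrix}.
\end{equation}
For $\bx\in X_\Sigma$ we define the field $\cR\bx$ by
\begin{equation}\label{rep}
U=\cG_*\bx,\qquad \bx_j=\cL_*(1_{\Omega_j}U),\qquad
\cR\bx=\begin{cases}\cG_j\bx_j&\text{in }\Omega_j,\\ U&\text{on }\Sigma.\end{cases}
\end{equation}
The last line matters only if $\Sigma$ has positive volume. The density $\bx_j$ is supported on $\partial\Omega_j\subset\Sigma$ and consists of the one-sided boundary values of $U=(\bF,\bE,\phi)$. If $\Omega_j$ is Lipschitz with outward normal $\bn$, it is $-(\bn\times\bE,\ \bn\times\bF-\bn\phi,\ \bn\cdot\bE)$. So \eqref{rep} is a product of two explicit layer potentials, and no auxiliary problem has to be solved.

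\begin{thm}\label{repthm}
The map $\cR$ is a bijection from $X_\Sigma$ onto the space of outgoing $W\in L^2_{loc}(\bbR^3)^7$ with $\cL_jW=0$ in every $\Omega_j$. Moreover,
\[
C^{-1}\|\bx\|_X\le\|\cR\bx\|_R\le CR\,\|\bx\|_X .
\]
\end{thm}

\begin{proof}
The argument is given in Appendix \ref{apprep}.
\end{proof}

\begin{remark}
Products with layer potentials at an imaginary wavenumber are a familiar means of regularization \cite{Contopanagos}. Complex coupling parameters like $\beta$ appear in Kleinman and Martin \cite{KM}. Helsing and Ros\'en \cite{HR} tune such parameters so that the representation is invertible by itself, and we follow that principle.
\end{remark}

Inserting \eqref{rep} into the interface conditions gives the integral equation
\begin{equation}\label{dfie}
\bA\bx=\by,\qquad \bA=\cJ\cR:X_\Sigma\to X_\Sigma .
\end{equation}

\begin{thm}\label{main}
For every list of materials, every arrangement and every $\omega\ge0$, we have $\|\bA\|\le CR$. The operator $\bA$ is invertible if and only if the Maxwell transmission problem is well posed, and then
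\begin{equation}\label{mainbound}
\|\bA^{-1}\|\le C\cN,\qquad \cN\le C\big(R+R^2\|\bA^{-1}\|\big).
\end{equation}
\end{thm}

\begin{proof}
The bound on $\|\bA\|$ follows from Theorem \ref{repthm} and \eqref{local} below. By Theorem \ref{repthm}, $\cR$ maps the solutions of \eqref{dfie} bijectively onto the outgoing solutions of $\cJ W=\by$. Hence $\bA$ is invertible exactly when the generalized problem is well posed, and then $\|\bA^{-1}\|\le C\cN'$ and $\cN'\le CR\|\bA^{-1}\|$. Now apply Theorem \ref{equiv}.
\end{proof}

\begin{thm}\label{scat}
Suppose that $\bA$ is invertible, and let $\bE^{in},\bH^{in}$ solve \eqref{maxwell} with $\epsilon=\mu=1$ in a neighborhood of $D$. Put
\[
W^{in}=(i\omega\bH^{in},\bE^{in},0),\qquad \by=\cL_0(1_DW^{in})\in X_\Sigma .
\]
Then $\cR\bA^{-1}\by=(\bF,\bE,0)$, where $\bE$ is the scattered electric field in $\Omega_0$ and the total electric field in $D$.
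\end{thm}

\begin{proof}
The argument is given in Appendix \ref{appequiv}.
\end{proof}

If $\partial D$ is Lipschitz with outward normal $\bn$, then $\by=-(\bn\times\bE^{in},\ i\omega\,\bn\times\bH^{in},\ \bn\cdot\bE^{in})$ on $\partial D$, as in \cite{VGF}. The magnetic field is found from the same equation with $\epsilon$ and $\mu$ exchanged and with $(\bE^{in},\bH^{in})$ replaced by $(\bH^{in},-\bE^{in})$. Neither computation divides a density by $\omega$. The hypotheses of the remaining theorems are symmetric in $\epsilon$ and $\mu$, so they apply to both equations.

\section{Fredholm properties and absence of resonances}\label{second}

When the boundary has edges, even the electrostatic double layer operator fails to be compact. An equation of the second kind then means a compact perturbation of one that can be solved by a Neumann series. Equation \eqref{dfie} has this form for every arrangement. On smooth boundaries it can also be put in the classical form.

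\begin{thm}\label{kind}
(a) Assume \eqref{hull}. There are invertible constant diagonal matrices $\Gamma_1,\Gamma_2$ and a number $\lambda<1$, depending only on the materials, such that for every arrangement and every $\omega\ge0$,
\[
\Gamma_1\bA\Gamma_2=I+\mathbf C+\mathbf K,\qquad \|\mathbf C\|\le\lambda,\qquad \mathbf K\text{ compact}.
\]
In particular, $\bA$ is Fredholm of index zero.

(b) Let $N=1$ and let $\Sigma=\partial\Omega_0=\partial\Omega_1$ be a finite union of disjoint closed $C^2$ surfaces. Then, whether or not \eqref{hull} holds, $h(\bA)$ is compact for
\[
h(z)=(z-1)(z-\epsilon_1)(z-\mu_1^{-1})\Big(z-\frac{1+\epsilon_1}2\Big)\Big(z-\frac{1+\bar\beta}2\Big)\Big(z-\frac{(1+\beta)(1+\mu_1^{-1})}4\Big).
\]
If $\epsilon_1\ne-1$ and $\mu_1\ne-1$, then $\bA$ is Fredholm of index zero, and $\tilde h(\bA)\bA$ is the identity plus a compact operator for the polynomial $\tilde h(z)=(1-h(z)/h(0))/z$.
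\end{thm}

\begin{proof}
The argument is given in Appendix \ref{appkind}.
\end{proof}

Call a point of $\bbR^3$ {\em simple} if some ball around it meets at most two components of $\bbR^3\setminus\Sigma$. Call the arrangement a {\em Lipschitz partition} if $\bbR^3\setminus\Sigma$ has finitely many components, each a Lipschitz domain, and $\Sigma$ is the union of their boundaries. Junctions and cavities are allowed.

\begin{thm}\label{passive}
Let the materials be passive, let $\Sigma$ have measure zero, and assume one of the following:
\begin{enumerate}
\item[(i)] $\Im(\epsilon_j+\mu_j)>0$ for $1\le j\le N$;
\item[(ii)] $N=1$ and $\Omega_0$ is connected;
\item[(iii)] the set of simple points is connected, as it is for every Lipschitz partition.
\end{enumerate}
If \eqref{hull} holds, then $\bA$ is invertible for every $\omega\ge0$, and for a fixed body $\|\bA^{-1}\|$ is bounded on every interval $[0,\omega_{\max}]$. In the setting of Theorem \ref{kind}(b), $\bA$ is invertible for every $\omega>0$ and all passive materials with $\epsilon_1\ne-1$ and $\mu_1\ne-1$.
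\end{thm}

\begin{proof}
The argument is given in Appendix \ref{appuniq}.
\end{proof}

\section{Condition number analysis}\label{cond}

Because the constant in \eqref{mainbound} does not see the geometry, every shape-independent estimate for the physical problem carries over to the integral equation. We call the materials {\em absorbing} if, for each $j$,
\begin{equation}\label{absorb}
\Im\epsilon_j>0\ \text{ or }\ \epsilon_j=1,\qquad\text{and}\qquad \Im\mu_j>0\ \text{ or }\ \mu_j=1 .
\end{equation}
This class satisfies \eqref{hull}. It contains all lossy nonmagnetic dielectrics and metals, and the double negative materials with both kinds of loss. The use of absorption to obtain shape-independent bounds is familiar in photonics \cite{Miller}.

\begin{thm}\label{uniform}
(a) If \eqref{hull} holds, there is $\omega_*>0$, depending only on the materials, such that $\bA$ is invertible and $\|\bA\|+\|\bA^{-1}\|\le C$ for every arrangement whenever $\omega R\le\omega_*$.

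(b) If the materials are absorbing, then $\bA$ is invertible for every arrangement and every $\omega\ge0$, with
\[
\|\bA^{-1}\|\le CR^2,\qquad \|\bA\|\,\|\bA^{-1}\|\le CR^3 .
\]

(c) If \eqref{hull} fails, there is an arrangement, with $\Sigma$ of measure zero, for which the Maxwell transmission problem is not well posed at any frequency.
\end{thm}

\begin{proof}
Parts (a) and (b) are proved in Appendix \ref{appuniq}, and part (c) in Appendix \ref{appsharp}.
\end{proof}

Thus the bounds in (a) and (b) do not deteriorate as gaps close, corners sharpen, or the genus or the number of components grows. By (a) and (c), condition \eqref{hull} is necessary and sufficient for all arrangements to be well posed at low frequency. Among passive materials, the class considered in \cite{VGF} is therefore exactly the one for which the geometry can be left unrestricted in that regime.

\section{Conclusions}

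The decoupled field approach extends to arbitrary arrangements of finitely many isotropic materials. The resulting equation is invertible precisely when the physical problem is well posed, and its inverse is controlled by the physical stability constant, uniformly in the geometry and the frequency.

There is a price. The operator is a product of two layer potentials, and it involves the additional kernel \eqref{qj}. All estimates are in the energy norm of $X_\Sigma$ rather than the H\"older norms of \cite{VGF}, and they concern the continuous operator. We have not studied discretizations, and we do not claim that the powers of $R$ are optimal. Perfect conductors are not covered. Finally, we have not decided uniqueness for lossless arrangements outside Theorems \ref{passive} and \ref{uniform}. By Theorem \ref{main}, that is a question about Maxwell's equations alone.

\appendix

\section{The free-space operators}\label{appfree}

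Fix $\chi_1\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and let $\chi(\br)=\chi_1(\br/R)$. The commutator $[\cD,\chi]$ is multiplication by a matrix that is bounded by $C$ and supported in $B_{2R}\setminus\overline{B_R}$. Let $\Pi=-\nabla\dv S_0$ be the orthogonal projection of $L^2(\bbR^3)^3$ onto gradients, and let $\Pi^\perp=I-\Pi$.

Since $\dv\curl\bE=0$, the operators $\cJ,\cL_j,\cL_*$ map $L^2(\bbR^3)^7$ to $X$ with norm at most $C$. Multiplication by $\chi$ is bounded on $X$, uniformly for $R\ge1$. Hence
\begin{equation}\label{local}
\|\chi\cJ W\|_X+\|\chi\cL_jW\|_X+\|\chi\cL_*W\|_X\le C\|W\|_R .
\end{equation}
Substituting \eqref{Gstar} gives $\cL_*\cG_*=I$. The symbols are square matrices, so $\cG_*\cL_*=I$ as well. Since $S$ is an isometry from $H^{-1}$ onto $H^1$, the map $\cL_*:L^2(\bbR^3)^7\to X$ is an isomorphism with inverse $\cG_*$, and both norms are bounded by absolute constants.

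\begin{lemma}\label{free}
(a) $\cL_j\cG_j=\cG_j\cL_j=I$ on compactly supported distributions. Consequently $W=\cG_0\cL_0W$ for every outgoing $W$.

(b) If $\by\in X$ is supported in $\overline{B_{2R}}$, then $\|\cG_j\by\|_R\le CR\|\by\|_X$.

(c) Between $L^2$ spaces on bounded sets, the operator $(\ba,\bb,\rho)\mapsto\cG_j(\ba,\bb,\rho)+(\Pi\ba,0,0)$ is compact and depends continuously on $\omega\ge0$ and $\nu_j\ne0$ in norm.

(d) Let $W=(\curl\bE,\bE,0)$, and suppose that $\cL_0W$ has compact support. Then $W$ is outgoing if and only if $\bE$ is radiating.
\end{lemma}

\begin{proof}
(a) The identity $\cL_j\cG_j=I$ follows by substitution from
\begin{equation}\label{kernels}
(\Delta+k^2)S_k=-I,\qquad \Delta Q_j=-S_{k_j}-\nu_j^{-2}S_{i\omega},\qquad k_j^2\nabla Q_j=\nabla(S_{k_j}-S_{i\omega}),
\end{equation}
which hold for all $\omega\ge0$. Both $\cL_j$ and $\cG_j$ equal their formal transposes, so $\cG_j\cL_j=I$. An outgoing $W$ is the sum of some $\cG_0\by$ and a compactly supported distribution, and $\cG_0\cL_0$ fixes both terms.

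(b) An element of $H^{-1}$ supported in $\overline{B_{2R}}$ can be written as $w_0+\dv\mathbf w$, with $w_0,\mathbf w$ in $L^2(B_{3R})$ and of comparable norm. It therefore suffices to bound $S_{k_j}$, $S_{i\omega}$ and $\nabla\nabla Q_j$ from $L^2(B_{3R})$ to $H^2(B_{2R})$ by $CR$. When $\omega=1$ we may replace $Q_j$ by $(S_{k_j}-S_i)/k_j^2$. By \eqref{kernels} and interior elliptic regularity on balls of unit size, it is then enough to bound $S_{k_j}$, $S_{i\omega}$ and $Q_j$ on $L^2(B_{3R})$.

Young's inequality does this when $R=1$, and also when $\omega=1$ and the wavenumber is not real. For $k>0$ we use the free resolvent estimate \cite{Agmon} in its scaled form: there is an absolute constant $c$ such that $\|S_kw\|_{L^2(B_r)}\le c\,rk^{-1}\|w\|_{L^2}$ for all $r>0$ and $w\in L^2(B_r)$.

(c) The kernel of this operator is built from $\nabla\nabla(g_{k_j}-g_0)$, $\nabla\nabla q_j$, and derivatives of $g_{k_j}$ and $g_{i\omega}$ of order at most one. It is $O(|\br|^{-2})$ near the origin and depends continuously on the parameters in $L^1_{loc}$.

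(d) We have $\cL_0W=(0,\bb,\rho)$ with $\dv\bb=-\omega^2\rho$ and $\bb-\nabla\rho=-(\Delta+\omega^2)\bE$. By \eqref{Gj} and \eqref{kernels}, $\cG_0\cL_0W=(\curl\bE',\bE',0)$ with $\bE'=-S_\omega(\Delta+\omega^2)\bE$. So $W$ is outgoing exactly when $\bE=\bE'$, that is, when $\bE$ is radiating.
\end{proof}

\section{Proof of Theorems \ref{equiv} and \ref{scat}}\label{appequiv}

Let $W=(\bF,\bE,\phi)$ be outgoing with $\cJ W=(\mathbf f,\mathbf g,p)$, and put $\psi=\phi/\mu$. The divergence of the second equation, combined with the third, gives $(-\Delta+\omega^2)\psi=\dv\mathbf g+\omega^2p$ in all of $\bbR^3$. Since $\psi\to0$ at infinity,
\begin{equation}\label{psi}
\phi=\mu\,S_{i\omega}(\dv\mathbf g+\omega^2p).
\end{equation}
Put
\[
\sigma(\bP,\bM)=(0,\ \curl\bM+\omega^2\bP,\ -\dv\bP).
\]
For these data, \eqref{psi} gives $\phi=0$, and the first equation gives $\bF=\curl\bE$. With Lemma \ref{free}(d), this proves the following.

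\begin{lemma}\label{same}
The outgoing solutions of $\cJ W=\sigma(\bP,\bM)$ in $L^2_{loc}$ are exactly the triples $(\curl\bE,\bE,0)$, where $\bE$ is a radiating solution of \eqref{mtp}. In particular, the two homogeneous problems are equivalent.
\end{lemma}

We shall also use the identity
\begin{equation}\label{contrast}
\cJ(\bF,\bE,\mu\psi)=\cL_0(\bF,\bE,\psi)-\sigma\big((\epsilon-1)\bE,\ (1-\mu^{-1})\bF\big),
\end{equation}
which is immediate from \eqref{Lj} and \eqref{J}.

\begin{proof}[Proof of Theorem \ref{equiv}]
Uniqueness transfers in both directions by Lemma \ref{same}.

Suppose that \eqref{mtp} is well posed, and let $\by\in X_\Sigma$. We claim that
\begin{equation}\label{split}
\by=\cL_0W_0+\sigma(\bP_0,\bM_0),\qquad \|W_0\|_R+\|(\bP_0,\bM_0)\|_R\le C\|\by\|_X,
\end{equation}
with $W_0$ outgoing and $\bP_0,\bM_0$ supported in $B_{2R}$. If $R=1$, take $W_0=\cG_0\by$ and $\bP_0=\bM_0=0$. If $\omega=1$, let $W_1=\chi\cG_*\by$. Since $\chi\by=\by$, the remainder
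\[
(\mathbf f_1,\mathbf g_1,p_1)=\by-\cL_0W_1=(m_0-m_*)W_1-[\cD,\chi]\cG_*\by
\]
is supported in $B_{2R}$ and has $L^2$ norm at most $C\|\by\|_X$. Let $\psi_1=S(\dv\mathbf g_1+p_1)$ and $W_2=(-\mathbf f_1,-\nabla\psi_1,\psi_1)$. Then $\|W_2\|_{L^2}\le C\|\by\|_X$. The field $W_2$ is outgoing, because $(0,-\nabla\psi_1,\psi_1)=\cG_0(0,0,\dv\mathbf g_1+p_1)$. Also
\[
\cL_0W_2=(\mathbf f_1,\ -\curl\mathbf f_1,\ \dv\mathbf g_1+p_1).
\]
Hence \eqref{split} holds with $W_0=W_1+W_2$, $\bP_0=\mathbf g_1$ and $\bM_0=\mathbf f_1$.

Write $W_0=(\bF_0,\bE_0,\psi_0)$, and let $\bE$ solve \eqref{mtp} with $\bP=\bP_0+(\epsilon-1)\bE_0$ and $\bM=\bM_0+(1-\mu^{-1})\bF_0$. By \eqref{contrast},
\[
W=(\bF_0+\curl\bE,\ \bE_0+\bE,\ \mu\psi_0)
\]
is an outgoing solution of $\cJ W=\by$. Thus $\cN'\le C(1+\cN)$. Any $\bE\in C_c^\infty(B_{2R})^3$ solves \eqref{mtp} with $\bP=-\epsilon\bE$ and $\bM=\mu^{-1}\curl\bE$. So $\cN\ge1/C$, and $\cN'\le C\cN$ follows.

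Conversely, suppose that the generalized problem is well posed. Let $\by=\sigma(\bP,\bM)$ and
\[
W'=\sum_j1_{\Omega_j}\cG_j(d_j^{-1}\by).
\]
Then $W'$ is outgoing, and $\by'=\by-\cJ W'$ vanishes in every $\Omega_j$. By Lemma \ref{free}(b) and \eqref{local}, $\by'\in X_\Sigma$ and $\|W'\|_R+\|\by'\|_X\le CR\|(\bP,\bM)\|_R$. Adding to $W'$ the solution with data $\by'$ gives an outgoing solution of $\cJ W=\by$. Lemma \ref{same} now yields a solution of \eqref{mtp} and the bound $\cN\le CR(1+\cN')$.
\end{proof}

We record the volume form of \eqref{mtp}. For $s=(\bP,\bM)$, the radiating solution with $\epsilon=\mu=1$ is
\begin{equation}\label{V}
\bE=\nabla\dv S_\omega\bP+\omega^2S_\omega\bP+\curl S_\omega\bM .
\end{equation}
Let $\cV_\omega s$ be the restriction of the corresponding pair $(\bE,\curl\bE)$ to $B_{2R}$. Lemma \ref{free}(b), applied to $\sigma(s)$, gives $\|\cV_\omega\|\le CR$. As in Lemma \ref{free}(c), $\cV_\omega$ is norm continuous in $\omega$. With $\gamma=\diag(\epsilon-1,1-\mu^{-1})$, problem \eqref{mtp} is equivalent to
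\begin{equation}\label{LS}
u=\cV_\omega(s+\gamma u),\qquad u=(\bE,\curl\bE)|_{B_{2R}} .
\end{equation}
At $\omega=0$, write $(\bP',\bM')=s+\gamma u$ and $\bF=\curl\bE$. Then \eqref{V} gives, in $L^2(\bbR^3)^3$,
\begin{equation}\label{static}
\bE=-\Pi\bP'+\curl S_0\bM',\qquad \bF=\Pi^\perp\bM',\qquad \mu^{-1}\bF-\bM=-\Pi\bM' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{scat}]
Since $\cL_0W^{in}=0$ near $D$, the distribution $\by$ is supported on $\partial D\subset\Sigma$. Let $W=\cR\bA^{-1}\by$. By \eqref{contrast}, $\cJ(W-1_DW^{in})=\sigma(\bP,\bM)$ with $\bP,\bM$ as in \eqref{incsource}. By Lemma \ref{same}, $W-1_DW^{in}=(\curl\bE^{sc},\bE^{sc},0)$, where $\bE^{sc}$ solves \eqref{mtp}.

For $\omega=0$ we must also check that $\bF^{sc}=\curl\bE^{sc}$ vanishes. Here $\bM=0$. Let $\widetilde\bF$ be the curl of the solution with sources $(0,\widetilde\bM)$, where $\widetilde\bM$ is arbitrary. By \eqref{static},
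\[
\int\bF^{sc}\cdot\widetilde\bM=\int\mu^{-1}\bF^{sc}\cdot\widetilde\bF=0 .
\]
So $\bF^{sc}=0$ in $B_{2R}$. Then $\bM'=0$, and $\bF^{sc}=0$ everywhere.
\end{proof}

\section{Proof of Theorem \ref{repthm}}\label{apprep}

Put $\delta_j=m_j-m_*$, so that $\cL_*=\cL_j+\delta_j$. The first entry of $\delta_j$ is $1-\beta$, and $|1-\beta|\le\tau<1$. Let $\Theta_j=\diag(e^{i\theta_j},e^{-i\theta_j},e^{i\theta_j})$. The symbol of $\Theta_j\cD$ is Hermitian, so Plancherel's theorem gives
\begin{equation}\label{real}
\Im\int_{\bbR^3}\Theta_j\cD Z\cdot\overline Z=0\qquad\text{whenever }Z,\ \cD Z\in L^2(\bbR^3)^7 .
\end{equation}
The choice of $\theta_j$ ensures that $\Im(e^{-i\theta_j}\nu_j^2)\ge0$. Together with \eqref{tau}, this gives
\begin{equation}\label{signs}
\Im(\Theta_jm_j)\ge0,\qquad \Im(\Theta_jm_*)=\sin(\theta_j+\tau)\,I>0 .
\end{equation}
For $U$ defined on $\Omega_j$, let $\cT_jU$ be the restriction of $\cG_j\cL_*(1_{\Omega_j}U)$ to $\Omega_j$.

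\begin{lemma}\label{interior}
For $j\ge1$, the map $\cT_j$ is an isomorphism of $L^2(\Omega_j)^7$ with $\|\cT_j^{-1}\|\le C$. It takes the solutions of $\cL_*U=0$ onto the solutions of $\cL_jW=0$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_j$, which is bounded. By Lemma \ref{free}(a),
\begin{equation}\label{Tj}
W=\cT_jU=U+Z\ \text{ in }\Omega,\qquad Z=\cG_jv,\qquad v=\delta_j1_\Omega U .
\end{equation}
By Lemma \ref{free}(c), $\cT_j$ is the identity plus an operator of norm at most $|1-\beta|<1$ plus a compact operator. It is therefore Fredholm of index zero.

We claim that, for every $v\in L^2(\Omega)^7$ and $Z=\cG_jv$,
\begin{equation}\label{dissip}
\Im\int_\Omega\Theta_j(v+m_jZ)\cdot\overline Z\le0 .
\end{equation}
If $\omega>0$ and $\Im\nu_j>0$, then $Z$ and $\cD Z=v+m_jZ$ lie in $L^2(\bbR^3)^7$. By \eqref{signs}, the integrand in \eqref{real} has nonnegative imaginary part outside $\Omega$, and \eqref{dissip} follows. If $\omega=0$, replace it by a small $t>0$. If $\nu_j>0$, replace it by $\nu_je^{it}$, which leaves $\theta_j=0$. Letting $t\to0$ with $v$ fixed and using Lemma \ref{free}(c), we obtain \eqref{dissip} in these cases too.

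For $v$ as in \eqref{Tj}, we have $v+m_jZ=\delta_jW+m_*Z$ in $\Omega$. So \eqref{signs} and \eqref{dissip} give
\[
\sin(\theta_j+\tau)\,\|Z\|_{L^2(\Omega)}\le\|\delta_jW\|_{L^2(\Omega)} .
\]
Hence $\|U\|\le C\|\cT_jU\|$, and $\cT_j$ is invertible. The last assertion holds because $\cL_j\cT_jU=\cL_*U$ in $\Omega$.
\end{proof}

\begin{lemma}\label{exterior}
The map $\cT_0$ is a bijection from the solutions of $\cL_*U=0$ in $L^2(\Omega_0)^7$ onto the outgoing solutions of $\cL_0W=0$ in $\Omega_0$ that are square integrable on bounded subsets of $\Omega_0$. If $W=\cT_0U$, then $\|U\|_{L^2(\Omega_0)}\le C\|1_{\Omega_0}W\|_R$.
\end{lemma}

\begin{proof}
For such $U$, the distribution $\cL_*(1_{\Omega_0}U)$ lies in $X_\Sigma$, so $\cT_0U$ is defined and belongs to the stated class. Consider
\[
\cM=\cL_*1_{\Omega_0}+\cL_01_D=\cL_*-\delta_01_D=\cL_0+\delta_01_{\Omega_0}:\ L^2(\bbR^3)^7\to X .
\]
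Apart from the entry $\bar\beta\nabla\dv S$, which has norm at most one on $L^2$, the entries of $\cG_*$ have bounded symbols that vanish at infinity. Their products with $1_D$ are compact. So $\cG_*\cM=I-\cG_*\delta_01_D$ is the identity plus an operator of norm at most $|1-\beta|$ plus a compact operator, and $\cM$ is Fredholm of index zero.

Suppose that $Z\in L^2$ and that $\cM Z=v\in L^2$ vanishes on $D$. Since $\theta_0=0$ and $m_0$ is real, \eqref{real} and \eqref{signs} give
\begin{equation}\label{Mest}
\sin\tau\,\|Z\|_{L^2(\Omega_0)}\le\|v\|_{L^2}.
\end{equation}
If $v=0$, then $Z$ has compact support and $\cL_0Z=0$, so $Z=0$ by Lemma \ref{free}(a). Thus $\cM$ is invertible.

Now let $W$ be an outgoing solution in $\Omega_0$, extended by zero. Then $\cL_0W\in X_\Sigma$. Put $Y=\cM^{-1}\cL_0W$. We have $\cL_*Y=0$ in $\Omega_0$ and
\[
\cL_*(1_{\Omega_0}Y)=\cL_0(W-1_DY).
\]
Applying $\cG_0$ and Lemma \ref{free}(a) shows that $\cT_0(Y|_{\Omega_0})=W$. Conversely, if $\cT_0U=W$, let $V=\cG_0\cL_*(1_{\Omega_0}U)$. Then
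\[
\cM(1_{\Omega_0}U-1_DV)=\cL_0V-\cL_0(1_DV)=\cL_0W,
\]
so $U=Y|_{\Omega_0}$. This proves bijectivity.

Finally, $\chi\cL_0W=\cL_0W$, and so
\[
\cM(\chi W-Y)=[\cD,\chi]W+\delta_0\chi W .
\]
The right-hand side vanishes on $D$ and has $L^2$ norm at most $C\|W\|_R$. The estimate follows from \eqref{Mest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repthm}]
The map $\cG_*$ is a bijection from $X_\Sigma$ onto the set of $U\in L^2(\bbR^3)^7$ with $\cL_*U=0$ off $\Sigma$. The restrictions of such a $U$ to $\Omega_0,\dots,\Omega_N$ and $\Sigma$ can be prescribed independently of one another, since no condition is imposed across $\Sigma$. By \eqref{rep}, $\cR\bx$ is obtained by applying $\cT_j$ to the restriction to $\Omega_j$ and leaving the restriction to $\Sigma$ unchanged.

Lemmas \ref{interior} and \ref{exterior} therefore show that $\cR$ is bijective and that $\|U\|_{L^2}\le C\|\cR\bx\|_R$. Since $\bx=\cL_*U$, this is the lower bound. The upper bound follows from $\|\bx_j\|_X\le C\|U\|_{L^2}\le C\|\bx\|_X$ and Lemma \ref{free}(b).
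\end{proof}

\section{Proof of Theorem \ref{kind}}\label{appkind}

For quantities depending linearly on $\bx\in X_\Sigma$, we write $\equiv$ when the difference is given by a compact operator. Let $U=\cG_*\bx=(\bF,\bE,\phi)$, and put
\[
\Upsilon=I+(\beta-1)\sum_{j=0}^N1_{\Omega_j}\Pi1_{\Omega_j},\qquad U^\sharp=(\Upsilon\bF,\bE,\phi).
\]
The sum is block diagonal, so $\|\Upsilon-I\|\le\tau$.

Away from the origin, the kernels of $\cG_*$ and $\Pi$ are smooth and square integrable, together with their derivatives. Hence, for every $r>R$, the restrictions of $U$ and of $U^\sharp$ to $\{|\br|>r\}$ depend compactly on $\bx$ in $L^2$. We may therefore insert or remove cutoffs that equal $1$ near $\overline{B_R}$.

For $j\ge1$, \eqref{Tj} and Lemma \ref{free}(c) give $\cR\bx\equiv U^\sharp$ in $L^2(\Omega_j)$. For $j=0$ we have $\bx_0=\cL_*(\chi1_{\Omega_0}U)-[\cD,\chi]U$, and the last term is compact. Thus, in $L^2(B_{2R})$,
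\[
\cG_0\bx_0\equiv\chi1_{\Omega_0}U+\cG_0(\delta_0\chi1_{\Omega_0}U),
\]
and Lemma \ref{free}(c) applies again. So $\cR\bx\equiv U^\sharp$ in $L^2(B_{2R})$, and
\begin{equation}\label{principal}
\bA\bx=\chi\cJ\cR\bx\equiv\cJ U^\sharp\quad\text{in }X .
\end{equation}

\begin{proof}[Proof of (a)]
Let $U^1$ be given by \eqref{Gstar} with $\beta$ replaced by $1$. Then $\|\cJ(U^\sharp-U^1)\|_X\le C_0\tau\|\bx\|_X$, where $C_0$ depends on the materials but not on $\tau$.

In $\cJ U^1$, the contributions of the undifferentiated potentials $S\ba,S\bb,S\rho$ are compact by Rellich's theorem. So are the terms $\omega^2\epsilon\bE$ and $\phi/\mu$ of \eqref{J}. Hence $\cJ U^1\equiv\mathbf B\bx$, where
\[
\mathbf B=\begin{pmatrix}I&0&0\\B_{21}&\Lambda_\mu&0\\B_{31}&0&\Lambda_\epsilon\end{pmatrix}
\]
and
\begin{align*}
B_{21}\ba&=\curl(\mu^{-1}\nabla S\dv\ba),&
\Lambda_\mu\bb&=\curl(\mu^{-1}\curl S\bb)-\nabla(\mu^{-1}\dv S\bb)+\mu^{-1}S\bb,\\
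B_{31}\ba&=\dv(\epsilon\curl S\ba),&
\Lambda_\epsilon\rho&=-\dv(\epsilon\nabla S\rho)+\epsilon S\rho .
\end{align*}
Each of these four distributions vanishes in every $\Omega_j$. So $\mathbf B$ acts on $X_\Sigma$, with a norm bounded in terms of the materials alone. Composing \eqref{principal} with the orthogonal projection of $X$ onto $X_\Sigma$, we see that $\bA-\mathbf B$ is an operator of norm at most $C_0\tau$ plus a compact operator.

By \eqref{hull}, the $\epsilon_j$ lie in an open half-plane whose boundary contains $0$, and so do the $1/\mu_j$. Hence there are $z_\epsilon,z_\mu\in\mathbb C$ and $\lambda_0<1$ with $|1-z_\epsilon\epsilon_j|\le\lambda_0$ and $|1-z_\mu/\mu_j|\le\lambda_0$ for all $j$. With $w=S\rho$ and $w'=S\rho'$,
\[
\big((I-z_\epsilon\Lambda_\epsilon)\rho,\rho'\big)_{H^{-1}}=\int(1-z_\epsilon\epsilon)\big(\nabla w\cdot\nabla\overline{w'}+w\overline{w'}\big),
\]
so $\|I-z_\epsilon\Lambda_\epsilon\|\le\lambda_0$. In the same way $\|I-z_\mu\Lambda_\mu\|\le\lambda_0$, because $\|\nabla\mathbf w\|^2=\|\curl\mathbf w\|^2+\|\dv\mathbf w\|^2$ on $\bbR^3$.

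Let $\Gamma_1=\diag(t,z_\mu,z_\epsilon)$ and $\Gamma_2=\diag(1/t,1,1)$. The off-diagonal blocks of $\Gamma_1\mathbf B\Gamma_2$ are $O(1/t)$. Fix $t$ so large that $\|\Gamma_1\mathbf B\Gamma_2-I\|\le(1+\lambda_0)/2$. None of these choices involves $\tau$. We finally require that $C_0\tau\|\Gamma_1\|\|\Gamma_2\|\le(1-\lambda_0)/4$, and (a) follows with $\lambda=(3+\lambda_0)/4$.
\end{proof}

\begin{proof}[Proof of (b)]
Apply $\cG_*$ to \eqref{principal}. A multiplier whose symbol is bounded and vanishes at infinity is compact on $L^2$ functions with fixed bounded support. We may thus replace $\nabla\dv S$ by $-\Pi$, $\curl\curl S$ by $\Pi^\perp$ and $-\Delta S$ by $I$, and drop the terms of negative order. This gives
\[
\cG_*\bA\bx\equiv\Xi\,\cG_*\bx,\qquad
\Xi=\diag\big((\bar\beta\Pi+\Pi^\perp\mu^{-1})\Upsilon,\ \ \Pi^\perp+\Pi\epsilon,\ \ \mu^{-1}\big).
\]
By iteration, $\cG_*h(\bA)\bx\equiv h(\Xi)\cG_*\bx$. It remains to show that $h(\Xi)$ is compact. For the third block, $h(\mu^{-1})=0$. The first two blocks are polynomials in the projections $\Pi$ and $1_D$.

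The essential spectrum of $\Pi1_D\Pi$ lies in $\{0,\frac12,1\}$, a fact known from volume integral equations \cite{CDS}. Indeed, the range of $\Pi$ is the orthogonal sum of three spaces of gradients: those of functions vanishing in $\Omega_1$, those of functions vanishing in $\Omega_0$, and those of harmonic single layer potentials. On these, $\Pi1_D\Pi$ acts as $0$, as $1$, and as $\frac12+S_0'$ on the density. Here $S_0'$ is the adjoint double layer operator, which is compact on $H^{-1/2}(\Sigma)$ for a $C^2$ surface.

We now use the structure theorem for the unital $C^*$-algebra generated by two projections $p$ and $q$ \cite{RS}. Each irreducible representation either is one-dimensional, or is two-dimensional with
\[
q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
p=\begin{pmatrix}t&\sqrt{t(1-t)}\\ \sqrt{t(1-t)}&1-t\end{pmatrix}
\]
for some $t\in(0,1)$ in the spectrum of $pqp$. Take for $p$ and $q$ the images of $\Pi$ and $1_D$ in the Calkin algebra.

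In a one-dimensional representation, the first two blocks of $\Xi$ take values in $\{1,\mu_1^{-1}\}$ and $\{1,\epsilon_1\}$. In a two-dimensional one, $t=\frac12$, the operator $\Upsilon$ becomes the scalar $(1+\beta)/2$, and both blocks are triangular with respect to $\Pi,\Pi^\perp$. The first has eigenvalues $(1+\bar\beta)/2$ and $(1+\beta)(1+\mu_1^{-1})/4$. The second has eigenvalues $1$ and $(1+\epsilon_1)/2$. By the Cayley--Hamilton theorem, $h$ annihilates both blocks in every irreducible representation. Hence $h(\Xi)$ is compact.

It follows that $\bA-z$ is Fredholm whenever $h(z)\ne0$. The set of such $z$ is connected and unbounded, so the index is zero. If $\epsilon_1,\mu_1\ne-1$, then $h(0)\neq0$ and $\tilde h(\bA)\bA=I-h(\bA)/h(0)$.
\end{proof}

\section{Uniqueness and stability for the Maxwell transmission problem}\label{appuniq}

We begin with three observations. First, suppose that $\bA$ is Fredholm of index zero and that the homogeneous problem \eqref{mtp} has only the zero solution. Then $\bA$ is injective by Lemma \ref{same} and Theorem \ref{repthm}. So $\bA$ is invertible, and \eqref{mtp} is well posed by Theorem \ref{main}.

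Second, by \eqref{LS}, problem \eqref{mtp} is well posed exactly when $I-\cV_\omega\gamma$ is invertible. Its solution operator $\mathcal S:s\mapsto u$ is related to that inverse by
\begin{equation}\label{resolvent}
\mathcal S=(I-\cV_\omega\gamma)^{-1}\cV_\omega,\qquad (I-\cV_\omega\gamma)^{-1}=I+\mathcal S\gamma .
\end{equation}

Third, let $\omega>0$ and $\bF=\curl\bE$. Test \eqref{mtp} with $\overline\bE$ on $B_r$, take imaginary parts, and let $r\to\infty$. The radiation condition gives
\begin{equation}\label{poynting}
\int\Big(\omega^2\Im\epsilon\,|\bE|^2+\frac{\Im\mu}{|\mu|^2}|\bF|^2\Big)+\omega\lim_{r\to\infty}\int_{\partial B_r}|\bE|^2
=-\Im\int\big(\omega^2\bP\cdot\overline\bE+\bM\cdot\overline\bF\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniform}(a)]
Let $\omega=0$, so that $R=1$, and let $\bE$ solve \eqref{mtp}. Norms are taken in $L^2(\bbR^3)$. By \eqref{static}, $\int\mu^{-1}|\bF|^2=\int\bM\cdot\overline\bF$. So \eqref{hull} gives $\|\bF\|\le C\|\bM\|$, and hence $\|\bM'\|\le C\|\bM\|$.

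Write $\bE=\bE_1+\bE_2$ with $\bE_1=-\Pi\bP'$ and $\bE_2=\curl S_0\bM'$. Since $\bM'$ is supported in $\overline{B_2}$, we have $\|\bE_2\|\le C\|\bM'\|$. The field $\epsilon\bE+\bP$ is divergence free and hence orthogonal to $\bE_1$. Thus
\[
\int\epsilon|\bE_1|^2=-\int(\epsilon\bE_2+\bP)\cdot\overline{\bE_1},
\]
and \eqref{hull} gives $\|\bE\|\le C\|(\bP,\bM)\|$.

This proves uniqueness. By Theorem \ref{kind}(a) and the first observation, the static problem is well posed with $\cN\le C$. By \eqref{resolvent}, $\|(I-\cV_0\gamma)^{-1}\|\le C$. The operator $\cV_\omega$ is continuous in $\omega$ and independent of the arrangement. A Neumann series therefore gives well-posedness with $\cN\le C$ for $\omega\le\omega_*$, where $\omega_*\in(0,1)$ depends only on the materials. Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}(b)]
By (a) and \eqref{units}, we may assume $\omega_*\le\omega\le1$. For any solution of \eqref{LS}, \eqref{absorb} and \eqref{poynting} give $\|\gamma u\|_R^2\le C\|s\|_R\|u\|_R$. Therefore
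\[
\|u\|_R\le CR\big(\|s\|_R+\|\gamma u\|_R\big)\le CR\big(\|s\|_R+\|s\|_R^{1/2}\|u\|_R^{1/2}\big),
\]
and so $\|u\|_R\le CR^2\|s\|_R$. This proves uniqueness, and hence well-posedness with $\cN\le CR^2$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{passive}]
Under \eqref{hull}, the case $\omega=0$ is covered by Theorem \ref{uniform}(a). For $\omega>0$, Theorem \ref{kind} reduces invertibility to uniqueness. Let $\bE$ solve \eqref{mtp} with $\bP=\bM=0$. All terms on the left of \eqref{poynting} vanish, so $\bE=0$ outside $B_R$ by Rellich's lemma \cite{CK}. Recall that $\bE$ is real analytic in any open set where it solves \eqref{mtp} with constant coefficients.

In case (i), $\bE$ or $\bF$ vanishes in each $\Omega_j$ with $j\ge1$, and then both do. In case (ii), $\bE$ vanishes in $\Omega_0$ by analyticity. In either case, as $\Sigma$ has measure zero, $\bE$ solves \eqref{mtp} on all of $\bbR^3$ with the constants of the one remaining material. Hence $\bE=0$.

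In case (iii) we continue across one interface at a time, as in \cite{BCT}. Consider a ball that meets at most two components of $\bbR^3\setminus\Sigma$, and suppose that $\bE$ vanishes on a nonempty open subset of it. Then $\bE$ vanishes on one of these components. In the ball it therefore solves \eqref{mtp} with constant coefficients, and so it vanishes in the whole ball. The set of simple points near which $\bE=0$ is thus nonempty, open and relatively closed. By connectedness it contains every simple point, and hence all of $\bbR^3\setminus\Sigma$.

For a Lipschitz partition, a point that is not simple lies on the boundaries of at least three components. A Lipschitz domain has density $\frac12$ at $\mathcal H^2$-almost every boundary point, and three disjoint sets cannot all have density $\frac12$ at one point. So the points that are not simple form a closed $\mathcal H^2$-null set. Almost every translate of a given segment avoids such a set, so its complement is connected.

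Finally, for a fixed body in fixed units, \eqref{resolvent} and the continuity of $\cV_\omega$ show that the stability constant is bounded on $[0,\omega_{\max}]$. Passing to the units \eqref{units} rescales lengths by a factor in a compact subset of $(0,\infty)$, and so changes $\cN$ by a bounded factor. The bound on $\|\bA^{-1}\|$ follows from \eqref{mainbound}.
\end{proof}

\section{Proof of Theorem \ref{uniform}(c)}\label{appsharp}

We use laminates whose mean coefficient is zero. Choose disjoint closed balls $O_n\subset B_R$ converging to a point, and put the background material outside them. Fill each $O_n$ with periodic layers normal to $\be_1$, in which material $j$ occupies a fraction $t_j$ of each period. The skeleton, consisting of the spheres, the layer interfaces and the limit point, is compact and has measure zero. The period in $O_n$ is chosen below.

Suppose first that $\sum t_j\epsilon_j=0$. Then $\epsilon=w'(r_1)$ in $O_n$, where $w$ is periodic and Lipschitz, and $\sup|w|$ tends to zero with the period. Choose a smooth $v$ supported in the interior of $O_n$ with $\|\nabla v\|=1$ and $\|\partial_1v\|\le1/n$. A normalized bump function times $e^{i\xi r_2}$, with $\xi$ large, will do. For $\mathbf V=w\,\nabla v\times\be_1$,
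\[
\curl\mathbf V=\epsilon(\nabla v-\be_1\partial_1v)+w\,\curl(\nabla v\times\be_1).
\]
The field $\bE=\nabla v$ solves \eqref{mtp} with $\bP=\curl\mathbf V-\epsilon\nabla v$ and $\bM=-\omega^2\mathbf V$. If the period is small enough, $\|\bP\|+\|\mathbf V\|\le C/n$, while $\|\bE\|=1$.

Suppose instead that $\sum t_j/\mu_j=0$, so that $\mu^{-1}=w'(r_1)$ in $O_n$. Choose a smooth $\bE$ supported in the interior of $O_n$ such that $\bF=\curl\bE$ satisfies $\|\bF\|=1$ and $\|\bE\|+\|\bF-F_1\be_1\|\le1/n$. A normalized bump function times $e^{i\xi r_2}\be_3$ will do. Then $\bE$ solves \eqref{mtp} with
\[
\bP=-\epsilon\bE,\qquad \bM=\mu^{-1}\bF-\nabla(wF_1)=\mu^{-1}(\bF-F_1\be_1)-w\nabla F_1 .
\]
If the period is small enough, $\|\bP\|+\|\bM\|\le C/n$.

In both cases the body is independent of $\omega$, and letting $n\to\infty$ shows that no finite stability constant exists. \qed

\begin{thebibliography}{99}
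\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, {\em Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975).
\bibitem{BCT} J. M. Ball, Y. Capdeboscq and B. Tsering-Xiao, On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients, {\em Math. Models Methods Appl. Sci.} 22 (2012).
\bibitem{BCS} A. Buffa, M. Costabel and D. Sheen, On traces for $H(\mathrm{curl},\Omega)$ in Lipschitz domains, {\em J. Math. Anal. Appl.} 276 (2002).
\bibitem{Caetano} A. M. Caetano, S. N. Chandler-Wilde, X. Claeys, A. Gibbs, D. P. Hewett and A. Moiola, Integral equation methods for acoustic scattering by fractals, arXiv:2309.02184.
\bibitem{CH} X. Claeys and R. Hiptmair, Electromagnetic scattering at composite objects: a novel multi-trace boundary integral formulation, {\em ESAIM Math. Model. Numer. Anal.} 46 (2012).
\bibitem{CHS} X. Claeys, R. Hiptmair and E. Spindler, Second-kind boundary integral equations for electromagnetic scattering at composite objects, {\em Comput. Math. Appl.} 74 (2017).
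\bibitem{CHSdiff} X. Claeys, R. Hiptmair and E. Spindler, Second kind boundary integral equation for multi-subdomain diffusion problems, {\em Adv. Comput. Math.} 43 (2017).
\bibitem{Claret} G. Claret, Helmholtz transmission problem and intrinsic impedance scattering problem on extension domains, arXiv:2601.14866.
\bibitem{CK} D. Colton and R. Kress, {\em Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.
\bibitem{Contopanagos} H. Contopanagos et al., Well-conditioned boundary integral equations for three-dimensional electromagnetic scattering, {\em IEEE Trans. Antennas Propag.} 50 (2002).
\bibitem{CDS} M. Costabel, E. Darrigrand and H. Sakly, The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body, {\em C. R. Math. Acad. Sci. Paris} 350 (2012).
\bibitem{EGO} C. L. Epstein, L. Greengard and M. O'Neil, Debye sources and the numerical solution of the time harmonic Maxwell equations II, {\em Comm. Pure Appl. Math.} 66 (2013).
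\bibitem{GHV} M. Ganesh, S. C. Hawkins and D. Volkov, An all-frequency stable integral system for Maxwell's equations in 3-D penetrable media: continuous and discrete model analysis, arXiv:2402.17713.
\bibitem{HL} C. Hazard and M. Lenoir, On the solution of time-harmonic scattering problems for Maxwell's equations, {\em SIAM J. Math. Anal.} 27 (1996).
\bibitem{HK} J. Helsing and A. Karlsson, An extended charge-current formulation of the electromagnetic transmission problem, arXiv:1908.11148.
\bibitem{HKR} J. Helsing, A. Karlsson and A. Ros\'en, Comparison of integral equations for the Maxwell transmission problem with general permittivities, {\em Adv. Comput. Math.} 47 (2021).
\bibitem{HR} J. Helsing and A. Ros\'en, Dirac integral equations for dielectric and plasmonic scattering, arXiv:1911.00788.
\bibitem{HMS} R. Hiptmair, A. Moiola and E. A. Spence, Spurious quasi-resonances in boundary integral equations for the Helmholtz transmission problem, arXiv:2109.08530.
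\bibitem{KM} R. E. Kleinman and P. A. Martin, On single integral equations for the transmission problem of acoustics, {\em SIAM J. Appl. Math.} 48 (1988).
\bibitem{LC} V. C. Le and K. Cools, Multitrace M\"uller boundary integral equation for electromagnetic scattering by composite objects, arXiv:2601.13823.
\bibitem{Miller} O. D. Miller et al., Fundamental limits to optical response in absorptive systems, arXiv:1503.03781.
\bibitem{Muller} C. M\"uller, {\em Foundations of the Mathematical Theory of Electromagnetic Waves}, Springer, 1969.
\bibitem{Picard} R. Picard, On the low frequency asymptotics in electromagnetic theory, {\em J. Reine Angew. Math.} 354 (1984).
\bibitem{RS} I. Raeburn and A. M. Sinclair, The $C^*$-algebra generated by two projections, {\em Math. Scand.} 65 (1989).
\bibitem{VGF} F. Vico, L. Greengard and M. Ferrando, Decoupled field integral equations for electromagnetic scattering from homogeneous penetrable obstacles, arXiv:1704.06741.
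\end{thebibliography}

\end{document}
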